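\documentclass[12pt,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hV}{\widehat V}
\newcommand{\hw}{\widehat w}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Equilateral polygons are the most flexible\\ in every dimension above two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $d\ge3$ and $n\ge4$, the moduli space of closed $n$-gons in $\R^d$ with a given perimeter has the largest volume exactly when the edgelengths are equal. The volume is the Riemannian volume which reduces to the symplectic volume when $d=3$. This extends a theorem of Khoi to all higher dimensions and answers a question of Cantarella and Schumacher in those dimensions. In fact, the volume never decreases when two edgelengths are moved toward each other. The main step is to show that the volume density along the motions of a single vertex is a mixture of uniform measures on great two-spheres. In the plane we prove that equilateral polygons are the most flexible for $n=4$ and for all sufficiently large $n$. Finitely many planar cases remain open.

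\medskip\noindent
\textbf{MSC-2020 classification:} 58D29, 53C65, 52A40, 60D05
\end{abstract}

\section{Introduction}

We consider closed polygons in $\R^d$ whose edges have prescribed lengths $r_1,\dots,r_n>0$ and turn freely at the vertices. Such polygons model ring polymers and closed kinematic chains. The volume of their configuration space measures how flexible the ring is, and it normalizes the probability measure that polygon samplers are designed to reproduce. We want to know how a given perimeter should be divided among the edges to make this volume as large as possible.

In $\R^3$ the answer comes from symplectic geometry. The space of polygons modulo rotations is a symplectic quotient~\cite{KM}, its volume is given by explicit formulae~\cite{KT,Khoi}, and Khoi~\cite{Khoi} proved that equilateral polygons maximize it. These tools are not available in other dimensions. Kamiyama~\cite{Kam} computed some planar volumes numerically for $n=4,5,6$, using a different metric. Cantarella and Schumacher~\cite{CS} studied Riemannian volumes on polygon spaces in all dimensions, including one which extends the symplectic volume, and asked whether equilateral polygons are the most flexible in $\R^d$.

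We show that they are, for this volume, whenever $d\ge3$ and $n\ge4$. More precisely, the volume is a Schur-concave function of the edgelengths (Theorem~\ref{thm:main}). For $d\ge4$ the same holds before we divide by rotations. These statements are new for $d\ge4$.

We start by freezing all but two adjacent edges. The vertex between them can be described by a point $m$ on the unit sphere, and the difference of the two edgelengths determines the latitude of $m$. We must then show that a certain weighted area of the latitudes decreases toward the poles. For $d=3$ the weight is constant, and so is the area, by Archimedes' theorem (compare~\cite{CSh}). For $d>3$ the weight involves the volume of an $\SO(d)$-orbit and can be very far from constant. Our main contribution is that it is nevertheless a mixture of uniform measures on great two-spheres, so that Archimedes' theorem applies to each component. Such mixtures were introduced by Zhang~\cite{Zhang} for the lower-dimensional Busemann--Petty problem; see~\cite{LLX} for recent work. We use only the notion, and prove the criterion that we need.

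This argument does not apply in the plane. There we use other methods to settle $n=4$ and all large $n$ (Theorem~\ref{thm:low}).

\section{Volumes of Polygon Spaces}

We assume throughout that $d\ge2$ and $n\ge4$, and write $\Sph$ for the unit sphere in $\R^d$. We identify symmetric matrices with quadratic forms, so that $X(p)=p\tp Xp$, and write $X\preceq Y$ if $Y-X$ is positive semidefinite.

Fix $r\in\R^n_+$ with perimeter $L=\sum r_i$. We give $\Sph^n$ the product metric $\sum r_i\,g_{\Sph}$. This is the choice $\varrho_i=\sqrt{r_i}$ in~\cite{CS}. For $y\in\Sph^n$ let
\[
\Phi(y)=\sum_{i=1}^n r_iy_i,\qquad \Sigma(y)=\sum_{i=1}^n r_i\,y_iy_i\tp,\qquad \Pol_d(r)=\Phi^{-1}(0).
\]
Then $D\Phi\,D\Phi^*=\sum r_i(I-y_iy_i\tp)=LI-\Sigma$, which is invertible unless the $y_i$ are collinear. So the noncollinear polygons form a submanifold of dimension $D=(d-1)n-d$.

\begin{definition}
We let $V_d(r)$ be the volume of this submanifold. We let $\hV_d(r)$ be the volume of the \emph{moduli space}: the quotient by $\SO(d)$ of the set of polygons whose edges span a subspace of dimension $\min(d,n-1)$, with the Riemannian quotient metric. The empty set has volume zero.
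\end{definition}

Both volumes are symmetric in the $r_i$ and homogeneous. They are finite, because bounded semialgebraic sets have finite volume and the quotient map has a semialgebraic section.

For a positive semidefinite $\Sigma$ with eigenvalues $\lambda_1,\dots,\lambda_d$, we define
\[
w(\Sigma)=\det\bigl((\tr\Sigma)I-\Sigma\bigr)^{1/2},\qquad
\hw(\Sigma)=w(\Sigma)\prod_{k<l}(\lambda_k+\lambda_l)^{-1/2}.
\]
The second function is defined when the rank is at least $d-1$. We write $\dd y$ for the product of the standard measures on the spheres, and $\delta(\Phi)\dd y$ for its disintegration along $\Phi$ over the origin.

\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:volume}
V_d(r)=\prod_{i=1}^n r_i^{(d-1)/2}\int w(\Sigma(y))\,\delta(\Phi(y))\dd y .
\end{equation}
If $n>d$, then $\hV_d(r)$ is a constant depending only on $d$ times the same expression with $\hw$ in place of $w$, integrated over the polygons that span $\R^d$. If $n\le d$, then $\hV_d(r)=\frac12\hV_{n-1}(r)$.
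\end{proposition}

\begin{proof}
Equation~\eqref{eq:volume} is the coarea formula, since $w(\Sigma)$ is the Jacobian of $\Phi$. For $n>d$ we divide by the volume of the orbit, as in~\cite{CS}. The infinitesimal rotation given by a skew matrix $\xi$ has squared length $\tr(\xi\Sigma\xi\tp)$. This is $\sum_{k<l}(\lambda_k+\lambda_l)\xi_{kl}^2$ in an eigenbasis of $\Sigma$, so the orbit volume is a constant times $\prod_{k<l}(\lambda_k+\lambda_l)^{1/2}$.

Suppose $n\le d$. Each orbit under consideration meets $\Pol_{n-1}(r)$ in two $\SO(n-1)$-orbits, which are mirror images. At such a polygon, a tangent vector to $\Pol_d(r)$ normal to $\Pol_{n-1}(r)$ consists of vectors $\dot y_i\perp\R^{n-1}$ with $\sum r_i\dot y_i=0$. Closure is the only linear relation among the $y_i$, so $\dot y_i=\xi y_i$ for some skew matrix $\xi$. Thus all normal directions are tangent to the orbit, and the two-to-one map of moduli spaces is a local isometry.
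\end{proof}

A symmetric function of $r$ is \emph{Schur-concave} if it does not decrease when two entries are moved toward each other with their sum fixed. Equivalently, its value at $r'$ is at least its value at $r$ whenever $r$ majorizes $r'$~\cite{MOA}.

\section{Equalizing Two Edges}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge4$. Then $\hV_d$ is Schur-concave for every $d\ge3$, and $V_d$ is Schur-concave for every $d\ge4$. In each of these cases, the equilateral length vector is the only maximizer among length vectors with a given perimeter.
\end{theorem}

We assume $d\ge3$ for the rest of this section. We first reduce the theorem to a statement about functions on one sphere.

\subsection{Moving one vertex}

Write $r_1=(s+u)/2$ and $r_2=(s-u)/2$ with $0\le u<s$. Given $y'=(y_3,\dots,y_n)$, let
\begin{equation}\label{eq:data}
v=-\sum_{i\ge3}r_iy_i,\quad \ell=|v|,\quad e=\frac v\ell,\quad c=s-\frac{\ell^2}{s},\quad A=\frac{vv\tp}{s}+\sum_{i\ge3}r_i\,y_iy_i\tp .
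\end{equation}
None of these depends on $u$. For a continuous function $f$ on $\Sph$ and $|z|<1$, we set
\[
M_ef(z)=(1-z^2)^{(d-3)/2}\int_{\Sph\cap e^\perp}f\bigl(ze+\sqrt{1-z^2}\,\nu\bigr)\dd\nu .
\]
This is the density of the image of $f(m)\dd m$ under $m\mapsto\langle m,e\rangle$.

\begin{lemma}\label{lem:pair}
With $f(m)=w(A+c\,mm\tp)$, we have
\begin{equation}\label{eq:pair}
V_d(r)=\prod_{i\ge3}r_i^{(d-1)/2}\int_{u<\ell<s}\frac{(c/s)^{(d-3)/2}}{\ell}\;
M_ef\left(\frac u\ell\sqrt{\frac{s^2-\ell^2}{s^2-u^2}}\,\right)\dd y' .
\end{equation}
If $n>d$, the same formula with $f(m)=\hw(A+c\,mm\tp)$ gives $\hV_d(r)$, up to a constant depending only on $d$.
\end{lemma}

\begin{proof}
We may ignore noncollinear polygons with $y_1=\pm y_2$. Indeed, those with $r_1y_1+r_2y_2\ne0$ are noncollinear $(n-1)$-gons and form a set of dimension at most $D-(d-1)$. The others consist of a free direction and a closed $(n-2)$-gon. They form a set of dimension at most $\max\{D-(d-1),\,2d-2\}$, and $D\ge3d-4>2d-2$.

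For the remaining polygons, $r_1y_1$, $r_2y_2$ and $v$ form a nondegenerate triangle, so $u<\ell<s$. Let $h$ be its height over $v$, and let $\nu\in\Sph\cap e^\perp$ be the direction of the apex. The apex lies on two spheres of radii $r_1$ and $r_2$. They meet in a $(d-2)$-sphere of radius $h$, at an angle whose sine is $\ell h/(r_1r_2)$. Therefore
\begin{equation}\label{eq:bipolar}
(r_1r_2)^{(d-1)/2}\,\delta(r_1y_1+r_2y_2-v)\dd y_1\dd y_2
=\frac1\ell\left(\frac{h^2}{r_1r_2}\right)^{(d-3)/2}\dd\nu .
\end{equation}

Now put $m=(y_1-y_2)/|y_1-y_2|$. Expanding both sides shows that
\[
r_1\,y_1y_1\tp+r_2\,y_2y_2\tp=\frac{vv\tp}{s}+\frac{r_1r_2}{s}(y_1-y_2)(y_1-y_2)\tp .
\]
Taking traces gives $r_1r_2|y_1-y_2|^2=cs$, and so $\Sigma=A+c\,mm\tp$. Since $\langle m,v\rangle=u|y_1-y_2|/2$, we find that
\[
z:=\langle m,e\rangle=\frac u\ell\sqrt{\frac{s^2-\ell^2}{s^2-u^2}} .
\]
The component of $y_1-y_2$ orthogonal to $e$ is $hs\,\nu/(r_1r_2)$. Hence $m=ze+\sqrt{1-z^2}\,\nu$ and $h^2/(r_1r_2)=(c/s)(1-z^2)$. Substituting this and~\eqref{eq:bipolar} into~\eqref{eq:volume} gives~\eqref{eq:pair}.

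If $n>d$, then $A$ has rank at least $d-1$ for almost every $y'$. For such $y'$ the function $\hw(A+c\,mm\tp)$ is continuous in $m$, and the polygon spans $\R^d$ for almost every $\nu$. So the same computation applies to $\hV_d$.
\end{proof}

As $u$ decreases, the domain of integration in~\eqref{eq:pair} grows and the argument of $M_ef$ decreases. Our task is therefore to show that $M_ef$ is nonincreasing on $[0,1)$.

\subsection{Mixtures of great spheres}

For a linear subspace $E$, let $\sigma_E$ be the uniform probability measure on its unit sphere.

\begin{definition}
A positive continuous function $f$ on $\R^N\setminus\{0\}$, homogeneous of degree $k-N$, is a \emph{$k$-mixture} if its restriction to the unit sphere is the density of a measure $\int\sigma_E\dd\mu(E)$. Here $\mu$ is a finite positive measure on the Grassmannian of $k$-dimensional subspaces.
\end{definition}

The measures $\int\sigma_E\dd\mu(E)$ form a weakly closed convex cone, since the Grassmannian is compact. In polar coordinates, the definition says that $f(x)\dd x$ is a mixture of Lebesgue measures on $k$-dimensional subspaces. Thus the property is preserved by invertible linear changes of coordinates.

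\begin{lemma}\label{lem:archimedes}
If $f$ is a $3$-mixture on $\R^d$, then $M_ef$ is nonincreasing on $[0,1)$ for every $e\in\Sph$.
\end{lemma}

\begin{proof}
Let $\rho$ be the length of the projection of $e$ to a three-dimensional subspace $E$. By Archimedes' theorem, $m\mapsto\langle m,e\rangle$ sends $\sigma_E$ to the uniform measure on $[-\rho,\rho]$. If a mixture of such measures has a continuous density, that density is nonincreasing in $|z|$.
\end{proof}

We now develop a way to recognize mixtures. We call a list of positive numbers \emph{balanced} if none exceeds the sum of the others.

\begin{lemma}\label{lem:circles}
Let $q_1,q_2$ be positive definite forms on $\R^N$, with $N\ge2$. If the eigenvalues of $q_1$ relative to $q_2$ are balanced, then $q_1\,q_2^{-N/2}$ is a $2$-mixture.
\end{lemma}

\begin{proof}
Choose coordinates in which $q_2(z)=|z|^2$ and $q_1(z)=\sum\lambda_kz_k^2$. The vertices of the polytope $\{t\in[0,1]^N:\sum t_k=2\}$ are the sums of two distinct basis vectors. Since the $\lambda_k$ are balanced, it follows that
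\[
q_1(z)=\sum_{k<l}\gamma_{kl}(z_k^2+z_l^2)\qquad\text{with }\gamma_{kl}\ge0 .
\]
For a unit vector $z$, the average of $(z\wedge z')_{kl}^2=(z_kz_l'-z_lz_k')^2$ over unit vectors $z'\perp z$ is $(z_k^2+z_l^2)/(N-1)$. So, up to a constant, $q_1(z)\dd z$ is the first marginal of the measure with density $\sum\gamma_{kl}(z\wedge z')_{kl}^2$ on orthonormal pairs $(z,z')$. This density depends only on the plane spanned by the pair. Hence the marginal is a mixture of uniform measures on great circles.
\end{proof}

Let $Q$ be a positive definite form on $\R^d$ and $S$ a positive definite form on $\Lambda^2\R^d$. For $b\ne0$, both
\[
Q^b(z)=\min_{t\in\R}Q(z+tb)\qquad\text{and}\qquad S_b(z)=S(b\wedge z)
\]
descend to positive definite forms on $\R^d/\R b$, which we identify with $b^\perp$. We put $P_S(b)=\det(S_b|_{b^\perp})/|b|^2$, a homogeneous function of degree $2(d-2)$.

\begin{proposition}\label{prop:spheres}
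Suppose that, for every $b\ne0$, the eigenvalues of $Q^b$ relative to $S_b$ are balanced. Then $f=(Q/P_S)^{1/2}$ is a $3$-mixture.
\end{proposition}

\begin{proof}
The adjugate of the $d\times d$ matrix $S_b$ is $P_S(b)\,bb\tp$. This shows that a linear change of coordinates changes the function $P_S$ only by a constant factor. The hypothesis is independent of coordinates. So we may assume that $Q(x)=|x|^2$. On the unit sphere we then have
\[
f(b)=\det(S_b|_{b^\perp})^{-1/2}=C\int_{\Sph\cap b^\perp}S(b\wedge z)^{-(d-1)/2}\dd z
\]
for a constant $C$, by the formula for the volume of an ellipsoid.

The measure $S(b\wedge z)^{-(d-1)/2}\dd z\dd b$ on orthonormal pairs is invariant under rotating the pair in its own plane. Thus, for every continuous function $\chi$ and every angle $\theta$,
\[
\int_\Sph\chi f=C\int_\Sph\int_{\Sph\cap b^\perp}\chi(b\cos\theta+z\sin\theta)\,S_b(z)^{-(d-1)/2}\dd z\dd b .
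\]
We average this identity over $\theta\in[0,\pi]$ with the probability measure $\frac12\sin\theta\dd\theta$.

Now fix $b$. On $b^\perp$ we have $Q^b(z)=|z|^2$, so Lemma~\ref{lem:circles} shows that $S_b(z)^{-(d-1)/2}\dd z$ is a mixture of uniform measures on great circles in $b^\perp$. If $z$ is uniform on one of these circles and $\theta$ has density $\frac12\sin\theta$, then $b\cos\theta+z\sin\theta$ is uniform on the great two-sphere spanned by $b$ and the circle. Integrating over $b$ completes the proof.
\end{proof}

\subsection{Calculating $Q$ and $S$}

We next put the weights from Lemma~\ref{lem:pair} into this form. Let $c>0$, and let $A$ be positive definite with eigenvalues $a_1,\dots,a_d$ and trace $T$. The function
\[
\varphi(t)=\left(\frac1c+\frac1t\right)^{-1}
\]
is subadditive on $(0,\infty)$. It preserves the order $\preceq$ on positive definite matrices, because inversion reverses that order. In an orthonormal eigenbasis of $A$, we define
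\begin{equation}\label{eq:QS}
Q=\varphi(TI-A),\qquad S(\beta)=\sum_{k<l}\frac{\beta_{kl}^2}{\varphi(a_k+a_l)},\qquad S^0(\beta)=\sum_{k<l}\beta_{kl}^2 .
\end{equation}
For a unit vector $b$, we also define two positive definite forms on $b^\perp$:
\begin{equation}\label{eq:X0Y0}
X_0(p)=\min\{\tr(\xi A\xi\tp):\xi\tp=-\xi,\ \xi b=p\},\qquad
Y_0(p)=\min_{t\in\R}\,(TI-A)(p+tb).
\end{equation}

\begin{lemma}\label{lem:forms}
As functions of $m\in\Sph$, the weights $w(A+c\,mm\tp)$ and $\hw(A+c\,mm\tp)$ are constant multiples of $(Q/P_{S^0})^{1/2}$ and $(Q/P_S)^{1/2}$, respectively. Further, for each unit vector $b$, we have $S_b^{-1}=\varphi(X_0)$ and $Q^b=\varphi(Y_0)$ on $b^\perp$.
\end{lemma}

\begin{proof}
The matrix $\Sigma=A+c\,mm\tp$ has trace $T+c$. Put $B=(T+c)I-A$. Then
\[
w(\Sigma)^2=\det B\,\bigl(1-c\,B^{-1}(m)\bigr)=c^{-1}\det B\;Q(m).
\]
Since $P_{S^0}=1$ on $\Sph$, this proves the first formula.

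We use the entries $\xi_{kl}$ with $k<l$ as coordinates on skew matrices. Let $G(\xi)=\tr(\xi A\xi\tp)=\sum_{k<l}(a_k+a_l)\xi_{kl}^2$, and let $R_m\xi=\xi m\in m^\perp$. For $z\in m^\perp$,
\[
(R_mG^{-1}R_m\tp)(z)=\sum_{k<l}\frac{(m\wedge z)_{kl}^2}{a_k+a_l},
\qquad\text{so}\qquad S_m=c^{-1}I+R_mG^{-1}R_m\tp
\]
on $m^\perp$. The product $\prod_{k<l}(\lambda_k+\lambda_l)$ is the determinant of the form $\tr(\xi\Sigma\xi\tp)=G(\xi)+c|R_m\xi|^2$. It therefore equals
\[
\det G\,\det\bigl(I+c\,R_mG^{-1}R_m\tp\bigr)=c^{d-1}\det G\;P_S(m),
\]
which proves the second formula.

Finally, for any positive definite form $G$ and surjective linear map $R$, the form $p\mapsto\min\{G(\xi):R\xi=p\}$ is the inverse of $RG^{-1}R\tp$. Taking $R=R_b$ gives $S_b=c^{-1}I+X_0^{-1}$. Taking $R$ to be the orthogonal projection onto $b^\perp$, and using $Q^{-1}=c^{-1}I+(TI-A)^{-1}$, gives $(Q^b)^{-1}=c^{-1}I+Y_0^{-1}$.
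\end{proof}

\subsection{The balance condition}

By Proposition~\ref{prop:spheres} and Lemma~\ref{lem:forms}, we need the eigenvalues of $\varphi(X_0)\varphi(Y_0)$ to be balanced. The two matrices need not commute, so we isolate a pair of inequalities that will suffice.

\begin{definition}
A pair $(X,Y)$ of positive definite forms on a Euclidean space of dimension $N\ge2$ is \emph{compatible} if
\begin{enumerate}
\item[(a)] $X(p)\le Y(p')$ for all orthonormal vectors $p,p'$, and
\item[(b)] $X+Y\preceq(\tr X)I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compatible}
The pair $(X_0,Y_0)$ from~\eqref{eq:X0Y0} is compatible.
\end{lemma}

\begin{proof}
For (a), let $p,p'\in b^\perp$ be orthonormal and let $z=p'+tb$. Orient the span of $b,p,p'$ so that $p'\times b=p$. Let $\xi$ be the cross product with $z$ on this span, and zero on its orthogonal complement. Then $\xi b=p$, and
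\[
|\xi x|^2\le|z|^2|x|^2-\langle z,x\rangle^2\qquad\text{for all }x\in\R^d .
\]
Writing $A=\sum x_ix_i\tp$ and summing gives $X_0(p)\le(TI-A)(z)$. We now minimize over $t$.

For (b), let $N=d-1$. With respect to $\R b\oplus b^\perp$, write
\[
A=\begin{pmatrix}\alpha&h\tp\\ h&A'\end{pmatrix},\qquad T'=\tr A',
\]
and use an orthonormal eigenbasis of $A'$, with eigenvalues $a_1',\dots,a_N'$. Let $p\in b^\perp$ be a unit vector. Minimizing a quadratic in $t$ gives
\[
Y_0(p)=\alpha+T'-A'(p)-\langle h,p\rangle^2/T' .
\]
The skew matrices with $\xi b=p$ are $\xi=pb\tp-bp\tp+\xi'$, where $\xi'$ is skew on $b^\perp$. For these,
\[
\tr(\xi A\xi\tp)=\alpha+A'(p)+\sum_{k<l}\Bigl(2\,\xi_{kl}'(p\wedge h)_{kl}+(a_k'+a_l')\,\xi_{kl}'^{\,2}\Bigr).
\]
Hence
\[
X_0(p)=\alpha+A'(p)-H(p),\qquad\text{where}\qquad H(p)=\sum_{k<l}\frac{(p\wedge h)_{kl}^2}{a_k'+a_l'} .
\]
Since $a_k'+a_l'\le T'$, we have $H(p)\ge(|h|^2-\langle h,p\rangle^2)/T'$. Also $\tr X_0=N\alpha+T'-\tr H$. Therefore
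\begin{equation}\label{eq:gap}
\tr X_0-X_0(p)-Y_0(p)\ \ge\ (N-2)\alpha+\frac{|h|^2}{T'}-\tr H .
\end{equation}
Now $\tr H=\sum_kh_k^2\sum_{l\ne k}(a_k'+a_l')^{-1}$, and
\[
\sum_{l\ne k}\frac1{a_k'+a_l'}
=\frac1{a_k'}\sum_{l\ne k}\left(1-\frac{a_l'}{a_k'+a_l'}\right)
\le\frac1{a_k'}\sum_{l\ne k}\left(1-\frac{a_l'}{T'}\right)
=\frac{N-2}{a_k'}+\frac1{T'} .
\]
Positivity of $A$ gives $\alpha\ge\sum h_k^2/a_k'$. So the right side of~\eqref{eq:gap} is nonnegative.
\end{proof}

\begin{lemma}\label{lem:phi}
If $(X,Y)$ is compatible, so is $(\varphi(X),\varphi(Y))$.
\end{lemma}

\begin{proof}
For (a) we use the formula $\varphi(X)(p)=\min_z\{X(z)+c|p-z|^2\}$. Given orthonormal $p,p'$, let $J=pp'^{\,\mathsf T}-p'p\tp$. Then $Jp'=p$, and for every $z$ we have $Jz\perp z$ and $|Jz|\le|z|$. Property (a) for $(X,Y)$ gives $X(Jz)\le Y(z)$. Thus
\[
\varphi(X)(p)\le X(Jz)+c|J(p'-z)|^2\le Y(z)+c|p'-z|^2,
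\]
and we minimize over $z$.

For (b), let $x_1,\dots,x_N$ be the eigenvalues of $X$. We have $\varphi(Y)\preceq\varphi((\tr X)I-X)$. In an eigenbasis of $X$, the latter matrix is diagonal with entries
\[
\varphi\Bigl(\sum_{l\ne k}x_l\Bigr)\le\sum_{l\ne k}\varphi(x_l)=\tr\varphi(X)-\varphi(x_k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
If $(X,Y)$ is compatible, then the eigenvalues of $XY$ are balanced. If $N\ge3$, the eigenvalues of $Y$ are balanced as well.
\end{lemma}

\begin{proof}
Suppose that $YXp=\lambda p$ with $p\ne0$. We must show that $\tr(XY)\ge2\lambda$. Let $\mu$ be the largest eigenvalue of $X$, with unit eigenvector $p_0$. Choose a plane $E$ containing $p$ and $p_0$, and write
\[
X=X_1+X_2,\qquad\text{where}\qquad X_2(z)=\min_{x\in E}X(z+x).
\]
Both summands are positive semidefinite. The kernel of $X_2$ is $E$, and $X_1$ has rank two, with range $F=XE$. Since $X_1p=Xp$, the number $\lambda$ is one of the two nonzero eigenvalues $\lambda,\lambda'$ of $YX_1$. These are also the eigenvalues of $X_1^{1/2}YX_1^{1/2}$ on $F$.

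For a unit vector $z\in F$, let $z^\perp$ be its rotation by a right angle in $F$. Properties (a) and (b) give
\[
X_1(z^\perp)\le Y(z)\le\tr X-X_1(z)=X_1(z^\perp)+\tr X_2 .
\]
On $F$, the form $z\mapsto X_1(z^\perp)$ equals $\Delta\,(X_1|_F)^{-1}$, where $\Delta=\det(X_1|_F)$. Since $X_1\preceq\mu I$, it follows that
\[
\Delta\le\lambda'\qquad\text{and}\qquad\lambda\le\Delta+\mu\tr X_2 .
\]
The range of $X_2$ is orthogonal to $p_0$, so (a) gives $Y\succeq\mu I$ on that range. We conclude that
\[
\tr(XY)=\lambda+\lambda'+\tr(X_2Y)\ge\lambda+\Delta+\mu\tr X_2\ge2\lambda .
\]

Now let $N\ge3$, and let $p_1,\dots,p_N$ be any orthonormal basis. By (b), $Y(p_1)\le\sum_{j\ge2}X(p_j)$. We apply (a) along a cyclic permutation of $p_2,\dots,p_N$, which has no fixed point, to get $Y(p_1)\le\sum_{j\ge2}Y(p_j)$.
\end{proof}

We have everything we need to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
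By Proposition~\ref{prop:formula}, we may assume that $n>d$ when we treat $\hV_d$.

Let $A$ be positive definite and $c>0$. By Lemmas~\ref{lem:forms}--\ref{lem:product}, the eigenvalues of $Q^b$ relative to $S_b$ are balanced for every $b$. If $d\ge4$, so are those of $Q^b$ relative to $S^0_b$. Proposition~\ref{prop:spheres} and Lemma~\ref{lem:archimedes} now show that $M_ef$ is nonincreasing on $[0,1)$ for
\[
f(m)=\hw(A+c\,mm\tp)\quad(d\ge3)\qquad\text{and}\qquad f(m)=w(A+c\,mm\tp)\quad(d\ge4).
\]
Replacing $A$ by $A+\varepsilon I$ and letting $\varepsilon\to0$, we get the same conclusion for semidefinite $A$, of rank at least $d-1$ in the case of $\hw$. This covers almost every $y'$ in Lemma~\ref{lem:pair}. So the integrand of~\eqref{eq:pair}, extended by zero, is nonincreasing in $u$ for almost every $y'$. This proves Schur concavity.

For uniqueness, scale so that $L=n$. A nonequilateral $r$ majorizes $r'=(1+\varepsilon,1-\varepsilon,1,\dots,1)$ for all small $\varepsilon>0$, so it suffices to compare $r'$ with $(1,\dots,1)$. Since $n-2\ge2$, the set of $y'$ with $0<\ell<2\varepsilon$ is open and nonempty. It contributes nothing to~\eqref{eq:pair} when $u=2\varepsilon$. It contributes a positive amount when $u=0$, because $A+c\,mm\tp$ has rank at least two for $m\perp e$. The volumes are finite, so the inequality is strict.
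\end{proof}

\section{Low Dimensions}

Theorem~\ref{thm:main} leaves out $\hV_2$, $V_2$ and $V_3$. In the plane every orbit has length $2\pi\sqrt L$, so the first two problems are the same.

\begin{theorem}\label{thm:low}
Among length vectors with a given perimeter, the equilateral one is the only maximizer of $V_2$ and $\hV_2$ when $n=4$. There is an $n_0$ such that it is the only maximizer of $V_2$, $\hV_2$ and $V_3$ for all $n\ge n_0$.
\end{theorem}

\subsection{Planar quadrilaterals}

\begin{proof}[Proof of Theorem~\ref{thm:low} for $n=4$]
We use the Grassmannian model of Hausmann and Knutson~\cite{HK}. Scale so that $L=2$ and choose complex numbers $z_i$ with $z_i^2=r_iy_i$. Closure says that the real and imaginary parts of $z$ are orthonormal in $\R^4$. The map $z\mapsto y$ multiplies lengths by $2$. After dividing by rotations, we find that the moduli space is covered eight times by the set of oriented planes in $\R^4$ whose projection matrix has diagonal $r$, again with a fixed scaling of lengths.

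If $\pi_{ij}$ are the Pl\"ucker coordinates of such a plane, then $r_i=\sum_j\pi_{ij}^2$. The vectors
\[
p,q=(\pi_{12}\pm\pi_{34},\ \pi_{13}\pm\pi_{42},\ \pi_{14}\pm\pi_{23})
\]
identify the oriented Grassmannian with $S^2\times S^2$, up to scale, and $p_jq_j=r_1+r_{j+1}-1=:t_j$. So $\hV_2(r)$ is a fixed multiple of the length of the regular part of
\[
\Gamma(t)=\{(p,q)\in S^2\times S^2:p_jq_j=t_j\text{ for }j=1,2,3\}.
\]
The equilateral case is $t=0$. Here $\Gamma(0)$ consists of twelve great circles and has length $24\pi$.

Suppose that no $t_j$ vanishes. Then $\Gamma(t)$ consists of eight congruent pieces, distinguished by the signs of the $p_j$. On the piece where $p$ is in the positive octant, $p$ traces the boundary of
\[
\Bigl\{p:\ |p|\le\bigl(\textstyle\sum_jt_j^2p_j^{-2}\bigr)^{-1/2}\Bigr\}.
\]
This set is spherically convex, because the right side is concave and homogeneous. It lies in the convex subset of the octant where $p_1\ge|t_1|$. Call the perimeter of that subset $\Pi(t_1)$. This function is continuous, and $\Pi(t_1)<3\pi/2$ for $t_1\ne0$.

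Perimeter is monotone for convex subsets of a hemisphere, so $p$ travels a distance of at most $\Pi(t_1)$. The same holds for $q$. Hence $\Gamma(t)$ has length at most $16\,\Pi(t_1)$. The length of the regular part is lower semicontinuous in $t$ by the implicit function theorem, so this bound persists when $t_2$ or $t_3$ vanishes. Thus the length is less than $24\pi$ whenever $t_1\ne0$, and by symmetry whenever $t\ne0$.
\end{proof}

\subsection{Polygons with many edges}

Let $d\in\{2,3\}$ and $L=n$. We write $C$ for positive constants that depend only on $d$, and take $n$ to be large. Let the $y_i$ be independent and uniform on $\Sph$, and define
\[
\Psi(y)=(y,\ yy\tp-I/d)\in\R^d\times\mathcal S,
\]
where $\mathcal S$ is the space of traceless symmetric matrices.

The image of $\Psi$ is a compact connected real-analytic submanifold that lies in no affine hyperplane. So the characteristic function of $\Psi(y_1)$ is $O(|\xi|^{-\kappa})$ for some $\kappa>0$ \cite[Ch.~VIII, \S3.2]{Stein}. Thus $\sum r_i\Psi(y_i)$ has a density $p_r$ which is jointly continuous in $r$ and its argument. We claim that
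\begin{equation}\label{eq:U}
V_d(r)=|\Sph|^n\prod_{i=1}^nr_i^{(d-1)/2}\;U(r),\qquad U(r)=\int_{\mathcal S}p_r(0,\zeta)\,\omega(\zeta)\dd\zeta .
\end{equation}
Here $\omega(\zeta)=w(nI/d+\zeta)$ when $nI/d+\zeta\succeq0$, and $\omega=0$ otherwise. Note that $0\le\omega\le n^{d/2}$.

Indeed, the coarea formula gives the analogous identity for $\Phi^{-1}(a)$ for almost every $a$. The right side is continuous in $a$. To see that the left side is too, recall that $\Phi$ is a submersion off finitely many $(d-1)$-spheres of collinear configurations. By Crofton's formula, a $D$-dimensional algebraic set of bounded degree has volume $O(\eta^D)$ in each ball of radius $\eta$. So the $\eta$-neighborhood of these spheres contributes $O(\eta^{D-d+1})$ to the volume, uniformly in $a$.

\begin{lemma}\label{lem:apriori}
If $V_d(r)\ge V_d(1,\dots,1)$, then $U(r)\ge1/C$, all $r_i$ lie in $[1/C,C]$, and all but $O(\log n)$ of them lie in $[\frac12,2]$.
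\end{lemma}

\begin{proof}
The local limit theorem for densities~\cite[\S19]{BR}, applied on $|\zeta|\le\sqrt n$, gives $U(1,\dots,1)\ge1/C$. Since $\prod r_i\le1$, we also have $U(r)\ge1/C$.

The characteristic function of $y_1$ is bounded in modulus by $(1+|\xi|^2/C)^{-1/4}$. By Fourier inversion, if $k\ge7$ of the lengths in a sum $\sum r_iy_i$ are at least $\rho$, then
\begin{equation}\label{eq:sup}
\text{the density of the sum is at most }C(k\rho^2)^{-d/2}.
\end{equation}
First take $k=7$ and let $\rho$ be the seventh largest length. If $B$ indexes the $2d/(d-1)$ shortest edges, then
\[
U(r)\le Cn^{d/2}\rho^{-d}\le Cn^{d/2}\prod_{i\in B}r_i^{-(d-1)/2}.
\]
With $\psi(t)=t-1-\log t\ge0$, we obtain
\[
\frac1C\le n^{d/2}\prod_{i\notin B}r_i^{(d-1)/2}\le Cn^{d/2}\exp\Bigl(-\frac{d-1}2\sum_{i\notin B}\psi(r_i)\Bigr).
\]
So all but $O(\log n)$ lengths lie in $[\frac12,2]$. We can now use~\eqref{eq:sup} with $k\ge n/2$ and $\rho=\frac12$ to get $U(r)\le C$. Then $\prod r_i\ge1/C$, which means that $\sum_{i=1}^n\psi(r_i)\le C$.
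\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low} for large $n$]
By Lemma~\ref{lem:apriori} and continuity, $V_d$ attains its maximum at some $r$. Suppose that $u=r_1-r_2>0$, and put $s=r_1+r_2$. Let $p'$ be the density of $\sum_{i\ge3}r_i\Psi(y_i)$. We first show that
\begin{equation}\label{eq:hessian}
\sup_a\int_{\mathcal S}|D^2p'(a,\zeta)|\dd\zeta\le Cn^{-1-d/2}.
\end{equation}

By the Fourier decay above, there is a fixed $k_0$ such that any block of $k_0$ summands with lengths in $[\frac12,2]$ has a density $p$ with uniformly bounded support and $C^2$ norm. Since $p\ge0$, Taylor's theorem gives $|\nabla p|^2\le2\|D^2p\|_\infty\,p$. So the Fisher information $\int|\nabla p|^2/p$ of a block is at most $C$. By the Blachman--Stam inequality~\cite{Bl}, a sum of $j$ independent blocks has Fisher information at most $C/j$. By Cauchy--Schwarz, the gradient of its density has $L^1$ norm at most $Cj^{-1/2}$, and further convolution cannot increase this norm.

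Now divide the edges $3,\dots,n$ into three groups, each with at least $n/4$ lengths in $[\frac12,2]$. Then $p'$ is a convolution of three densities. We put one derivative on each of the first two and bound the $\R^d$-marginal of the third by~\eqref{eq:sup}. This proves~\eqref{eq:hessian}.

Next, we can write
\[
U(r)=\mathbb E\,W\bigl(r_1\Psi(y_1)+r_2\Psi(y_2)\bigr),\qquad
W(a,\zeta_0)=\int_{\mathcal S}p'(-a,\zeta-\zeta_0)\,\omega(\zeta)\dd\zeta ,
\]
and~\eqref{eq:hessian} gives $|D^2W|\le C/n$. With $s$ and the other lengths fixed, $U$ is therefore an even function of $u$ whose second derivative is bounded by $C/n$.

Since $U(r)\ge1/C$, replacing both $r_1$ and $r_2$ by $s/2$ multiplies $U$ by at least $1-Cu^2/n$. It multiplies the product in~\eqref{eq:U} by
\[
(1-u^2/s^2)^{-(d-1)/2}\ge1+\frac{u^2}{2s^2}.
\]
As $u<s\le C$, the volume strictly increases when $n$ is large. This contradicts the choice of $r$, so every maximizer is equilateral.
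\end{proof}

\section{Conclusion}

We have shown that equilateral polygons are the most flexible in every dimension $d\ge3$ and for every $n\ge4$, and that any step toward equal edgelengths preserves or increases the volume of the moduli space. The inequality holds separately for almost every position of the other $n-2$ edges. So it remains true if the volume is weighted by any nonnegative rotation-invariant function of those edges.

Some questions remain. We have not settled the planar problem for $5\le n<n_0$, nor the problem for $V_3$ with $n<n_0$, and we have not computed $n_0$. The sampler of~\cite{CS} is well suited to exploring these cases. Our results also concern only the metric which extends the symplectic one, and it would be interesting to treat the other choices of $\varrho$ in~\cite{CS}, such as $\varrho_i=r_i$.

Finally, $\hV_3(r)$ is a constant times the volume of a polytope of diagonal lengths cut out by triangle inequalities~\cite{KM}, so it is log-concave in $r$ by the Brunn--Minkowski inequality. For symmetric functions this is stronger than Schur concavity. Is $\hV_d$ log-concave for every $d\ge4$?

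\begin{thebibliography}{99}
\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{Bl} N.~M. Blachman. The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory} 11 (1965), 267--271.
\bibitem{CS} J.~Cantarella and H.~Schumacher. CoBarS: Fast reweighted sampling for polygon spaces in any dimension. arXiv:2310.19134.
\bibitem{CSh} J.~Cantarella and C.~Shonkwiler. The symplectic geometry of closed equilateral random walks in 3-space. \emph{Ann. Appl. Probab.} 26 (2016), 549--596.
\bibitem{HK} J.-C. Hausmann and A.~Knutson. Polygon spaces and Grassmannians. \emph{Enseign. Math.} 43 (1997), 173--198.
\bibitem{Kam} Y.~Kamiyama. The Riemannian volume of the moduli space of planar quasi-equilateral polygons with vertex number 4, 5 or 6. \emph{Ryukyu Math. J.} 25 (2012), 1--19.
\bibitem{KT} Y.~Kamiyama and M.~Tezuka. Symplectic volume of the moduli space of spatial polygons. \emph{J. Math. Kyoto Univ.} 39 (1999), 557--575.
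\bibitem{KM} M.~Kapovich and J.~J. Millson. The symplectic geometry of polygons in Euclidean space. \emph{J. Differential Geom.} 44 (1996), 479--513.
\bibitem{Khoi} V.~T. Khoi. On the symplectic volume of the moduli space of spherical and Euclidean polygons. \emph{Kodai Math. J.} 28 (2005), 199--208.
\bibitem{LLX} C.~Lin, Y.-D. Liu, and G.~Xiong. An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions 2 and 3. arXiv:2608.05621.
\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer, 2011.
\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.
\bibitem{Zhang} G.~Zhang. Sections of convex bodies. \emph{Amer. J. Math.} 118 (1996), 319--340.
\end{thebibliography}

\end{document}
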